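\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\z}{\zeta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title{The range of validity of the Fredholm determinant formula
for Toeplitz determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

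\maketitle

\section{Introduction}

This note addresses a question asked by A.~Bufetov \cite{Bu} and
anticipated in Remark 3 of \cite{BO}. For which symbols $\vph=e^V$
is the Toeplitz determinant $D_n(\vph)=\det(\vph_{i-j})_{1\le i,j\le n}$
given by the Borodin--Okounkov--Geronimo--Case formula
\begin{equation}\label{BO}
D_n(\vph)=Z\,\det(1-\bK)_{\ell_2(\{n,n+1,\dots\})}\ ?
\end{equation}
The Szeg\H{o} constant $Z$ and the kernel $\bK$ are recalled below.

The formula was obtained for positive symbols in \cite{GC}, and for
complex $V$ analytic near the unit circle in \cite{BO}. Basor and Widom
\cite{BW} proved it when $V$ has half a derivative in $L^2$ and both $V$ and
its conjugate function are bounded. Boundedness of the conjugate function
is enough, and for real $V$ no boundedness is needed, see
\cite[\S6.2]{S1} and \cite{Bu}. Bufetov asks whether it is needed for complex
$V$, and what the necessary and sufficient conditions are.
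Further classes of bounded symbols are treated in \cite{BS,BKS}.
The result closest to ours is that of Karlovich \cite[\S3.2]{Kar}. He assumes
that $\bK$ is trace class and that the Wiener--Hopf factors of $\vph$
and their inverses are bounded, and he obtains \eqref{BO} with the
constant in the form $1/\det(1-\bK)$.

The determinant in \eqref{BO} can be read in two ways, and we give a result
for each. If it is the determinant of a trace class operator, then
\eqref{BO} holds, with the explicit constant $Z$, as soon as the
reciprocals of the Wiener--Hopf factors are square integrable. This condition
is also necessary if the formula is to survive multiplication of $\vph$
by the simplest rational functions. If the determinant is defined by its
Fredholm series, as in \cite{BO}, one may hope that \eqref{BO} holds
whenever its right-hand side converges. We show that this is true for
$V$ of H\"older exponent greater than $1/3$ and false at the exponent $1/3$,
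where an extra factor appears. We compute this factor and find the exact
range of validity in the scale of fractional Sobolev spaces.
In particular, \eqref{BO} holds for every complex $V$ with half a
derivative in $L^2$.

Three examples at the end illustrate the role of the hypotheses.

\section{Statement of the results}

Let $\T$ be the unit circle, $\mu$ its normalized Lebesgue measure, and $F_k$ the
Fourier coefficients of a function $F$. Let
$$
V=V^++V^-\,,\qquad V^\pm(\z)=\sum_{k\ge1}v_k^\pm\,\z^{\pm k}\in L^1(\T)\,,
$$
with complex coefficients. Put $V^*=V^--V^+$ and
$$
\vph=e^{V}\,,\qquad b=e^{V^*}\,,\qquad c=e^{-V^*}\,.
$$
The kernel in \eqref{BO} is\footnote{The kernel of \cite{BO} is
$(-1)^{i+j}\bK(i,j)$, which has the same principal minors.}
\begin{equation}\label{K}
\bK(i,j)=\sum_{l\ge1}b_{i+l}\,c_{-j-l}\,,\qquad i,j\ge0\,.
\end{equation}
We call $V$ \emph{admissible} if $\vph,b,c\in L^1$ and the series
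\eqref{K} converge. This only says that $D_n$ and $\bK$ are defined.
We set $D_0=1$, write $\bK_n$ for the restriction of $\bK$ to indices $\ge n$,
and put
\begin{gather}
\det(1-\bK_n)=\sum_{m\ge0}(-1)^m\sum_{n\le l_1<\dots<l_m}
\det\big[\bK(l_i,l_j)\big]_{i,j=1}^m\,,\label{fred}\\
Z=\exp\Big(\sum_{k\ge1}k\,v_k^+v_k^-\Big)\,.\label{Z}
\end{gather}
Convergence of \eqref{fred} will always mean absolute convergence. If
$\bK$ is trace class, then \eqref{fred} converges to the operator
determinant. We take it as known that \eqref{BO} holds for all
$n\ge0$ when $V$ is analytic near $\T$, see \cite[Theorem 1]{BO} and
\cite{BoW}.

The series in \eqref{Z} is \emph{logarithmically summable} if the limit
\begin{equation}\label{Lsum}
\lim_{L\to\infty}\frac1L\int_0^L\Big(\sum_{k\ge1}k\,v_k^+v_k^-\,r^{2k}\Big)\,d\tau\,,
\qquad \tau=\log\frac1{1-r^2}\,,
\end{equation}
exists. We then use this limit to define $Z$. Being an average of Abel
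means, it agrees with the ordinary sum or the Abel sum when these exist.

\begin{Theorem}\label{T1}
Let $V$ be admissible and let $\bK$ be a trace class operator on
$\ell_2(\{0,1,\dots\})$.

\textup{(a)} If $e^{-V^+},e^{-V^-}\in L^2$, then the series in \eqref{Z} is
logarithmically summable and \eqref{BO} holds for all $n\ge0$.

\textup{(b)} Suppose that $\bK\ne0$. Then the symbols
$\vph(\z)/(1-\nu\z^{\pm1})$, $|\nu|<1$, have admissible logarithms and trace
class kernels. The conclusion of \textup{(a)} holds for all of them if and
only if $e^{-V^+},e^{-V^-}\in L^2$.
\end{Theorem}

We turn to conditions on the smoothness of $V$. For $1<p<\infty$, let $B_p=W^{1/p,p}$
be the space of functions with mean zero and
$$
\|F\|_{B_p}^p=\iint_{\T\times\T}\frac{|F(x)-F(y)|^p}{|x-y|^2}\,d\mu(x)\,d\mu(y)<\infty\,.
$$
Thus $F\in B_2$ means $\sum|k||F_k|^2<\infty$. The space $B_p$ contains
unbounded functions, and it contains the mean zero functions of the H\"older class
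$C^\alpha$ when $\alpha p>1$. By the M.~Riesz theorem, $V\in B_p$ if and only
if $V^\pm\in B_p$. We allow different exponents $p$ and $q$ for $V^+$ and
$V^-$, and set
$$
\ka_m=\frac1p+\frac1q+\frac{m-2}{\max(p,q)}\,,\qquad m\ge2\,.
$$
For $p=q$ we have $\ka_m=m/p$. Finally, define
\begin{gather*}
\sigma_N=\sum_{k\ge1}\min(k,N)\,v_k^+v_k^-\,,\qquad
S(t)=\int_\T\big(V^*(\z e^{\ii t})-V^*(\z)\big)^3\,d\mu(\z)\,,\\
\Phi_N=\frac1{48\pi\ii}\int_{-\pi}^{\pi}\frac{\sin Nt}{\sin^2(t/2)}\,S(t)\,dt\,.
\end{gather*}

\begin{Theorem}\label{T2}
Let $V^+\in B_p$ and $V^-\in B_q$, where $1<p,q<\infty$. Then $V$ is admissible.

\textup{(a)} If $\ka_2\ge1$, then $\bK$ is trace class, the series in
\eqref{Z} converges, and \eqref{BO} holds for all $n\ge0$.

\textup{(b)} If $\ka_3\ge1$, then $\Phi_N\to0$, and \eqref{BO} holds whenever the series
in \eqref{fred} and \eqref{Z} converge.

\textup{(c)} If $\ka_4\ge1$, then $D_N(\vph)=\exp(\sigma_N+\Phi_N+o(1))$ as
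$N\to\infty$, and for all $n\ge0$
\begin{equation}\label{ren}
D_n(\vph)=\lim_{N\to\infty}e^{\sigma_N+\Phi_N}\,
\det(1-\bK)_{\ell_2(\{n,\dots,N-1\})}\,.
\end{equation}
Suppose moreover that the series in \eqref{fred} and \eqref{Z} converge. Then
$\Phi=\lim\Phi_N$ exists and
\begin{equation}\label{anom}
D_n(\vph)=e^{\Phi}\,Z\,\det(1-\bK_n)\,,
\end{equation}
so that \eqref{BO} holds for all $n\ge0$ if and only if $\Phi\in2\pi\ii\,\Z$.
If $S$ is differentiable at $0$, then $\Phi=S'(0)/(12\,\ii)$.
\end{Theorem}

The factor $e^\Phi$ does occur. We write $\fS_s$ for the Schatten classes.

\begin{Theorem}\label{T3}
Let $0<\alpha\le1/3$, $\beta=1-2\alpha$, $\theta\in\C$, and
\begin{equation}\label{lac}
V(\z)=\theta\sum_{j\ge1}\big(2^{-\alpha j}\z^{n_j}+2^{-\beta j}\z^{-2n_j}\big)\,,
\qquad n_j=2^j-1\,.
\end{equation}
Then $V^+\in C^\alpha$, $V^-\in C^\beta$, and $\bK\in\fS_s$ for
$s>1/(1-\alpha)$. The series \eqref{fred} converges, and every term of the series in
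\eqref{Z} vanishes, so that $Z=1$. Nevertheless,
$$
D_n(\vph)=e^{\theta^3}\det(1-\bK_n)\,,\qquad n\ge0\,.
$$
In particular, $D_n(\vph)\to e^{\theta^3}$.
\end{Theorem}

\begin{Remark}\rm
The ranges in Theorem \ref{T2}(a),(b) are exact. If $\ka_2<1$, take
$\alpha>1/p$ and $\beta>1/q$ with $\alpha+\beta=1$. Then the series in \eqref{Z} diverges for
$V=\sum_j(2^{-\alpha j}\z^{2^j}+2^{-\beta j}\z^{-2^j})$.
If $\ka_3<1$ and $p\ge q$, then \eqref{lac} with $\alpha$ slightly larger
than $1/p$ has $V^+\in B_p$ and $V^-\in B_q$. For $p<q$, replace $\z$ by $1/\z$.
Thus on $B_p$ the formula holds unconditionally if and only if $p\le2$, and it
holds whenever its right-hand side converges if and only if $p\le3$.

The H\"older threshold is exact as well. If
$V(x)-V(y)=o(|x-y|^{1/3})$ uniformly, then $V\in B_4$, and $S(t)=o(t)$ by the M.~Riesz theorem.
Hence \eqref{BO} holds whenever its right-hand side converges. Theorem \ref{T3} with
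$\alpha=1/3$ shows that $o$ cannot be replaced by $O$.
Taking $\alpha$ small, we see that in Theorem \ref{T1} the trace class
cannot be replaced by any $\fS_s$ with $s>1$, even if both series are assumed to converge.
\end{Remark}

\begin{Remark}\rm
The case $p=q=2$ of Theorem \ref{T2}(a) gives the exact formula under
the hypothesis of Johansson's form of the strong Szeg\H{o} theorem \cite{J}, and
shows that the boundedness condition in \cite{Bu} is not needed.
Regularized determinants were used below this smoothness in
\cite{BS,BKS}, to obtain asymptotic formulas written in terms of $b$ and $c$.
Bounds for $\log D_N-\sigma_N$ when $v_k^\pm=O(1/k)$ are studied in \cite{BD}.
\end{Remark}

\begin{Remark}\rm
The exponent $1/3$ arises here for the same reason as in Onsager's problem on
energy conservation \cite{E} and in the problem of recovering a winding
number from Fourier coefficients \cite{Br,Kah,FI}: a cubic
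quantity such as $S(t)$ need not be $o(t)$. Lacunary series with this property
were used by Eyink \cite{E} and Kahane \cite{Kah}, and \eqref{lac} adapts their idea.
Our frequencies are chosen so that the quadratic terms vanish and
\eqref{fred} converges.
\end{Remark}

\begin{Remark}\rm
Theorem \ref{T1}(b) concerns a family of symbols. For a single symbol the
condition $e^{-V^\pm}\in L^2$ is not necessary (take $V^-=0$), although it cannot be
omitted from (a), see Example \ref{ex2}. We do not have a criterion for a single
arbitrary admissible symbol. We also do not treat block symbols.
\end{Remark}

\section{Proof of Theorem \ref{T1}}

We follow the scheme of \cite{BH,BW,BoW}: invert $1-\bK$ and apply Jacobi's identity.
The usual operator calculations are not available, since the Toeplitz and Hankel matrices
involved may be unbounded. Lemma \ref{L1} replaces them by an argument
with Hardy spaces, and Lemma \ref{L2} identifies the constant.

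For $s>0$ let $H^s_+=H^s$ be the Hardy space, let
$H^s_-=\bar\z\,\overline{H^s}$, and put $\cH_\pm=\bigcup_{s>0}H^s_\pm$.
Let $P_+$ and $P_-$ be the projections onto nonnegative and negative frequencies.
We use the following standard facts \cite{Ga}. The space $H^s_\pm$ is closed in $L^s$.
An outer function with boundary values in $L^s$ belongs to $H^s$.
The maps $P_\pm:L^1\to H^s_\pm$ are continuous for $s<1$.
Finally, $\cH_\pm\cap L^1=H^1_\pm$, and therefore
\begin{equation}\label{rule}
F_\pm\in\cH_\pm\cap L^1\quad\Longrightarrow\quad F_\pm=P_\pm(F_++F_-)\,.
\end{equation}
We identify $\ell_2(\{0,1,\dots\})$ with $H^2$ and write $T(F)=(F_{i-j})_{i,j\ge0}$.

Put $a=e^{V^+}$ and $d=e^{V^-}$, so that $\vph=ad$, $b=d/a$, $c=a/d$. The functions $a$
and $\bar d$ are outer. They lie in $H^1$, because $|a|^2=|\vph c|$ and $|d|^2=|\vph b|$.
Let
$$
b_+=\sum_{k\ge1}b_k\z^k\,,\qquad c_-=\sum_{k\ge1}c_{-k}\z^{-k}\,.
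$$
Since $\bK(i,j)-\bK(i+1,j+1)=b_{i+1}c_{-j-1}$, boundedness of $\bK$ implies that
either $b_+,c_-\in L^2$ or one of the two vanishes. In the latter case $\bK=0$.

Suppose that the hypothesis of (a) holds and $b_+=0$. Then $1/a=b/d$ lies in
$H^2\cap\overline{\cH_+}$ and so is constant. Hence $V^+=0$, and \eqref{BO} reads $1=1$.
The case $c_-=0$ is the same. So we may assume that $b_+,c_-\in L^2$.

\begin{Lemma}\label{L1}
Let $V$ be admissible, let $1/a$, $1/d$, $b_+$, $c_-$ be in $L^2$, and let $\bK$ be compact.
Then $1-\bK$ is invertible, and its inverse has the matrix
$$
M[V]=T(1/a)\,T(\vph)\,T(1/d)\,.
$$
\end{Lemma}

The outer factors here are lower and upper triangular, so the product involves only finite sums.
\medskip

\begin{proof}
For a polynomial $x\in H^2$ we have $\bK x=P_+(b_+P_-(c_-x))$. Similarly, the formula
$\bK'w=P_-(c_-P_+(b_+w))$ on polynomials in $H^2_-$ defines an operator whose matrix in the basis
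$\z^{-1},\z^{-2},\dots$ is the transpose of $\bK$. So $\bK'$ is compact. For all $x\in H^2$ and
$w\in H^2_-$,
\begin{equation}\label{weak}
b_+P_-(c_-x)-\bK x\in\cH_-\,,\qquad c_-P_+(b_+w)-\bK'w\in\cH_+\,.
\end{equation}
Indeed, these expressions are continuous maps into $L^{1/2}$, and on polynomials
they take values in the closed subspaces $H^{1/2}_\mp$.

Consider the closed subspace
$$
\cG=\big\{(x,w)\in H^2\oplus H^2_-:\ w=P_-(c_-x)\big\}\,.
$$
If $(x,w)\in\cG$, then $b_+w\in L^1$, so \eqref{weak} and \eqref{rule} give
$\bK x=P_+(b_+w)$. The second half of \eqref{weak} then gives
$\bK'w=P_-(c_-\bK x)$. Thus $\cG$ is invariant under $\bK\oplus\bK'$.

Now let $(x,w)\in\cG$ be such that $y=x-\bK x$ is a polynomial. We claim that $x=M[V]y$.
The function $\psi=x/d-w/a$ is integrable, and
\begin{align*}
\psi&=a^{-1}\big((c-c_-)x+(c_-x-w)\big)\in\cH_+\,,\\
\psi-y/d&=d^{-1}\big((\bK x-b_+w)-(b-b_+)w\big)\in\cH_-\,.
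\end{align*}
By \eqref{rule}, $\psi=P_+(y/d)=T(1/d)y$, which is a polynomial. Multiplying by $\vph$, we get
$$
ax-dw=\vph\psi\in L^1\,.
$$
Also $\min(|ax|,|dw|)\le|\vph xw|^{1/2}\in L^1$. Hence both $ax\in\cH_+$ and
$dw\in\cH_-$ are integrable. By \eqref{rule}, $ax=P_+(\vph\psi)$, which is our claim.

Taking $y=0$, we see that $1-\bK\oplus\bK'$ is injective on $\cG$. By the Fredholm alternative
it maps $\cG$ onto $\cG$. For every polynomial $y$ the pair $(y,P_-(c_-y))$ lies in $\cG$, so
$y=(1-\bK)x$ for some $(x,w)\in\cG$, and then $x=M[V]y$. Thus $1-\bK$ has dense range, so it is
invertible, and its inverse is as stated.
\end{proof}

The triangular factors of $M[V]$ have ones on the diagonal, so the upper left $n\times n$
minor of $M[V]$ is $D_n(\vph)$. For trace class $\bK$, Jacobi's identity \cite{BoW} says that the
same minor of $(1-\bK)^{-1}$ equals $\det(1-\bK_n)/\det(1-\bK)$. Write
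$(1-\bK)^{-1}=1+R$, where $R$ is trace class. Then
$$
D_n(\vph)=\det(1+R)\,\det(1-\bK_n)\,,
$$
and part (a) is reduced to the following lemma.

\begin{Lemma}\label{L2}
The limit \eqref{Lsum} exists, and its exponential is $\det(1+R)$.
\end{Lemma}

\begin{proof}
Put $f(z)=V^+(z)$ and $g(z)=V^-(1/z)$ for $|z|<1$. Since $e^{\pm f},e^{\pm g}\in H^1$,
\begin{equation}\label{growth}
|\Re f(z)|+|\Re g(z)|\le C(1+\tau)\,,\qquad |z|=r\,,
\end{equation}
with $\tau$ as in \eqref{Lsum}.

To a matrix $R$ we attach the generating function
$R(z,w)=\sum R(i,j)z^iw^j$. A trace class $R$ is a sum of rank one terms $F(z)G(w)$
with $\sum\|F\|\,\|G\|<\infty$, the norms being those of $H^2$. Therefore, to show
that an expression linear in $R$ tends to zero, it suffices to bound it uniformly by
$C\|F\|\,\|G\|$ for rank one $R$ and to check the convergence for polynomial $F$ and $G$.
We use this remark three times.
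\smallskip

\emph{Step 1. Smoothing the symbol.}
Let $\vph_r$ and $V_r$ be obtained from $\vph$ and $V$ by multiplying the $k$th Fourier
coefficient by $r^{|k|}$. The equality $M[V]=1+R$ means that
\begin{equation}\label{gen}
\sum_{k\ge0}\vph_kz^k+\sum_{k\ge1}\vph_{-k}w^k=e^{f(z)+g(w)}\big(1+(1-zw)R(z,w)\big)\,.
\end{equation}
Setting $z=r\z$ and $w=r/\z$, we get
$$
\vph_r=e^{V_r}(1+\rho_r)\,,\qquad \rho_r(\z)=(1-r^2)\,R(r\z,r/\z)\,.
$$
Replacing $(z,w)$ by $(rz,rw)$ in \eqref{gen}, we see that the matrix
$T(e^{-V_r^+})T(\vph_r)T(e^{-V_r^-})$ has the generating function
$$
\frac1{1-zw}+R(rz,rw)+(1-r^2)\,\frac{zw\,R(rz,rw)}{1-zw}\,.
$$
Write this matrix as $T(1+\rho_r)+R_r$. Then $R_r$ is linear in $R$. For $R=F(z)G(w)$,
a comparison of entries gives
$$
R_r=F^r\otimes G^r-(1-r^2)\,\Gamma(F^r)\,\Gamma(G^r)\,,
$$
where $F^r(z)=F(rz)$ and $\Gamma(F)=(F_{i+j})_{i,j\ge0}$.

Let $\cA$ be the Banach algebra with the norm
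$\sum|h_k|+(\sum|k||h_k|^2)^{1/2}$. Since $(k+1)r^{2k}\le(1-r^2)^{-1}$, both
$\|F^r\|_\cA$ and $\|\Gamma(F^r)\|_{\fS_2}$ are at most $2(1-r^2)^{-1/2}\|F\|$.
For a polynomial $F$ they stay bounded. By the remark above, as $r\to1$,
$$
\rho_r\to0\ \text{ in }\cA\,,\qquad R_r\to R\ \text{ in }\fS_1\,.
$$

For $r$ close to $1$ the function $\la_r=\log(1+\rho_r)$ is analytic near $\T$, and
$\la_r\to0$ in $\cA$. Write $\la_r=\epsilon_r+\Lambda_r$, where $\epsilon_r$ is the mean
of $\la_r$. Since $e^{V_r+\Lambda_r}=e^{-\epsilon_r}\vph_r$, we have
$$
M[V_r+\Lambda_r]=M[\Lambda_r]+e^{-\epsilon_r}\,T(e^{-\Lambda_r^+})\,R_r\,T(e^{-\Lambda_r^-})\,.
$$
The kernel attached to $\Lambda_r$ is a product of two Hankel matrices whose
Hilbert--Schmidt norms tend to zero. So $M[\Lambda_r]-1\to0$ in $\fS_1$ by Lemma \ref{L1},
and $M[V_r+\Lambda_r]-1\to R$ in $\fS_1$.

Put $B(U,U')=\sum_{k\ge1}kU_kU'_{-k}$. For analytic $U$, Lemma \ref{L1} and the case $n=0$ of
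\eqref{BO} give $\det M[U]=\exp B(U,U)$. Hence
$$
\exp B(V_r+\Lambda_r,V_r+\Lambda_r)\to\det(1+R)\ne0\,.
$$
The exponent is continuous in $r$, so it converges to a logarithm of $\det(1+R)$. Now
$B(V_r,V_r)$ is the integrand in \eqref{Lsum}, and $B(\Lambda_r,\Lambda_r)\to0$.
It remains to prove that the cross terms $B(V_r,\Lambda_r)$ and $B(\Lambda_r,V_r)$ have mean zero
with respect to $\tau$. By symmetry it is enough to treat the first.
\smallskip

\emph{Step 2. The cross term.}
With $z=r\z$ we have
$$
B(V_r,\Lambda_r)=\int_\T zf'(z)\,\la_r(\z)\,d\mu(\z)\,,\qquad
d\mu\,d\tau=\frac{dA}{1-r^2}\,,
$$
where $dA$ is the normalized area measure of the unit disk.

First we replace $\la_r$ by $\rho_r$. For $r$ close to $1$ we have $|\la_r-\rho_r|\le|\rho_r|^2$, and
\eqref{growth} gives $|f'(z)|\le C(1+\tau)/(1-r^2)$. So the error in the mean over $\tau<L$ is at most
$$
\frac CL\int_{\tau<L}(1+\tau)\,|R(z,\bar z)|^2\,dA\,.
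$$
This tends to zero by dominated convergence, provided that $R(z,\bar z)\in L^2(dA)$. That is so because,
by the Cauchy--Schwarz inequality,
$$
\int|F(z)G(\bar z)|^2\,dA=\sum_{k\ge0}\frac1{k+1}\Big|\sum_{j=0}^kF_j\overline{G_{k-j}}\Big|^2
\le\|F\|^2\|G\|^2\,.
$$

It remains to show that $L^{-1}\int_{\tau<L}zf'(z)R(z,\bar z)\,dA\to0$. Let $R=F(z)G(w)$, let
$r$ now be the radius at which $\tau=L$, and put $h=f^r$ and $Q=h'F^r$. Then
\begin{equation}\label{cross}
\int_{\tau<L}zf'(z)F(z)G(\bar z)\,dA=r^2\sum_{k\ge0}\frac{Q_k\,G^r_{k+1}}{k+2}\,.
\end{equation}
For polynomial $G$ this is bounded as $L\to\infty$. In general, put
$$
\|Q\|_*^2=\int|Q|^2(1-|z|^2)\,dA=\sum_{k\ge0}\frac{|Q_k|^2}{(k+1)(k+2)}\,.
$$
Then \eqref{cross} is at most $\|Q\|_*\|G\|$ in absolute value, and $\|H'\|_*\le\|H\|$ for all $H\in H^2$.
By \eqref{growth}, $|\Re h|\le m:=C(1+L)$ in the unit disk. So $E=e^{h/m}$ satisfies
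$e^{-1}\le|E|\le e$, and the identity
$$
Q=m\,\big(E^{-1}(EF^r)'-(F^r)'\big)
$$
gives $\|Q\|_*\le(e^2+1)\,m\,\|F\|$. (This is a special case of a lemma of Pommerenke \cite{P}.)
Thus \eqref{cross} divided by $L$ is at most $C\|F\|\,\|G\|$ for $L\ge1$, which completes the proof.
\end{proof}

We now prove part (b). As $\bK\ne0$, we have $b_+,c_-\in L^2$. The substitution $\z\mapsto1/\z$ exchanges
$V^+$ with $V^-$ and transposes $\bK$, so it suffices to consider the symbols $\vph/(1-\nu/\z)$.
For these, $b$ and $c$ are replaced by $b/(1-\nu/\z)$ and $c\,(1-\nu/\z)$. Let $E$ be the backward shift,
$(Ex)_i=x_{i+1}$, and let
$$
y_i=\sum_{l\ge1}b_{i+l}\,c_{1-l}=c_0\,b_{i+1}+\bK(i+1,0)\,,\qquad y\in\ell_2\,.
$$
By \eqref{K}, the new kernel is
$$
\bK^\nu=(1-\nu E)^{-1}\big(\bK\,(1-\nu E)-\nu\,y\otimes e_0\big)\,,
$$
where $e_0=(1,0,0,\dots)$. It is trace class, so the ``if'' statement follows from (a).

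Conversely, suppose that \eqref{BO} holds with $n=0$ for all $|\nu|<1$. Taking $\nu=0$, we see that $1-\bK$ is
invertible. Put $x=(1-\bK)^{-1}y\in H^2$. The operator $\bK^\nu$ is similar to
$\bK-\nu\,y\otimes(\nu^j)_{j\ge0}$, whence
$$
\det(1-\bK^\nu)=\det(1-\bK)\,\big(1+\nu\,x(\nu)\big)\,.
$$
On the other hand, $v_k^-$ has been increased by $\nu^k/k$, so $Z$ has been multiplied by $e^{V^+(\nu)}$.
Hence $e^{-V^+(\nu)}=1+\nu\,x(\nu)$, and this function belongs to $H^2$. Theorem \ref{T1} is proved.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

We expand $\bK$ in powers of $V$, show that the terms of high enough degree are trace class,
and pass to the limit from trigonometric polynomials. The estimates use a Whitney
decomposition, a standard tool in the study of iterated commutators, cf.\ \cite{JP,RS}. We prove them because we need
the dependence on the degree. The constants $C$ below depend only on $p$ and $q$.

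Let $\cQ$ be the family of arcs formed by two adjacent dyadic arcs of equal length. It contains $\T$,
and it contains the two halves of each of its members. For $Q\in\cQ$, let $F_Q$ be the mean of $F$ over $Q$, let $|Q|=\mu(Q)$, and put
$$
\omega_s(F,Q)=\Big(\frac1{|Q|}\int_Q|F-F_Q|^s\,d\mu\Big)^{1/s}\,.
$$

\begin{Lemma}\label{L3}
For $F\in B_p$ and $s\ge1$,
$$
\Big(\sum_{Q\in\cQ}\omega_s(F,Q)^p\Big)^{1/p}\le Cs\,\|F\|_{B_p}\,,\qquad
\sup_{Q\in\cQ}\omega_s(F,Q)\le Cs^{1-1/p}\,\|F\|_{B_p}\,.
$$
\end{Lemma}

\begin{proof}
We have $\omega_1(F,Q)^p\le|Q|^{-2}\iint_{Q\times Q}|F(x)-F(y)|^p$ and
$\sum_{Q\ni x,y}|Q|^{-2}\le C|x-y|^{-2}$. Hence $\sum_Q\omega_1(F,Q)^p\le C\|F\|_{B_p}^p$.

By monotonicity we may assume $s\ge p$. Let $\gamma_j(Q)^p$ be the sum of $\omega_1(F,J)^p$ over the
$2^j$ arcs $J$ obtained from $Q$ by $j$ bisections. On such an arc, the means of $F$ over its halves differ from $F_J$
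by at most $2\omega_1(F,J)$. Writing $F-F_Q$ as the sum of these differences over all $j$, we get
$$
\omega_s(F,Q)\le2\sum_{j\ge0}2^{-j/s}\,\gamma_j(Q)\,.
$$
Both $\sum_Q\gamma_j(Q)^p$ for fixed $j$ and $\sum_j\gamma_j(Q)^p$ for fixed $Q$ are at most $C\|F\|_{B_p}^p$.
The two estimates now follow from the Minkowski and H\"older inequalities, respectively.
\end{proof}

\begin{Lemma}\label{L4}
Let $X$ be the integral operator on $L^2(\T)$ with the kernel
$$
\frac{(F^1(x)-F^1(y))\cdots(F^m(x)-F^m(y))}{x/y-1}\,.
$$
For $s=1$ and $s=2$ we have
$\|X\|_{\fS_s}^s\le C^m\sum_{Q\in\cQ}\prod_{k=1}^m\omega_{2m}(F^k,Q)^s$.
\end{Lemma}

\begin{proof}
Up to a null set, $\T\times\T$ is the disjoint union of the squares $I\times J$, where $I$ and $J$ are dyadic
arcs of equal length which do not touch, but whose parents do. The union $Q$ of the parents belongs to $\cQ$,
and each $Q$ comes from a bounded number of squares.

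On $I\times J$ we have $1/(x/y-1)=h(x/y)$, where $h$ is $1/(\z-1)$ smoothly cut off at distance
comparable to $|Q|$ from $\z=1$. The bounds $\|h\|_{L^2}\le C|Q|^{-1/2}$ and $\|h'\|_{L^2}\le C|Q|^{-3/2}$
give $\sum_l|h_l|\le C/|Q|$. Thus multiplying a kernel by $h(x/y)=\sum_lh_lx^ly^{-l}$ increases its trace norm by a
factor of at most $C/|Q|$.

Subtract from each $F^k$ its mean over $Q$ and expand the numerator. Its restriction to $I\times J$ becomes a sum of $2^m$ rank one kernels.
By H\"older's inequality each has norm at most $|Q|\prod_k\omega_{2m}(F^k,Q)$. So the piece of $X$ on $I\times J$
has trace norm at most $C\,2^m\prod_k\omega_{2m}(F^k,Q)$. For $s=1$ we add these bounds. For $s=2$ we add their
squares, as the pieces have disjoint supports.
\end{proof}

Put $\|V\|=\|V^+\|_{B_p}+\|V^-\|_{B_q}$ and $\delta=1-1/\max(p,q)<1$. Continuity in $V$ will refer to
this norm. The Fourier partial sums of $V$ converge to $V$ in it, by the M.~Riesz theorem applied to the
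differences $V^\pm(\z e^{\ii t})-V^\pm(\z)$ and dominated convergence.
Lemma \ref{L3} with $Q=\T$ gives $\|V^\pm\|_{L^s}\le Cs^\delta\|V\|$. So the exponential series for $\vph$, $b$, $c$
converge in $L^2$, uniformly for bounded $\|V\|$. Hence $V$ is admissible, and $D_n$ and
$\bK(i,j)$ are continuous in $V$.

Let $V$ be a trigonometric polynomial. Summing the geometric series in \eqref{K}, we get for $i,j\ge0$
$$
\bK(i,j)=\iint\frac{e^{\Delta_++\Delta_-}-1}{x/y-1}\,x^{-i}y^j\,d\mu(x)\,d\mu(y)\,,
$$
where $\Delta_+=V^+(y)-V^+(x)$ and $\Delta_-=V^-(x)-V^-(y)$. (The subtracted $1$ is the term with $b=c=1$, which contributes nothing.)
Since $\bK=0$ if $V^+=0$ or $V^-=0$, the numerator can be replaced by $(e^{\Delta_+}-1)(e^{\Delta_-}-1)$. Therefore
\begin{equation}\label{exp}
\bK=\sum_{m\ge2}\bK^{(m)}\,,
\end{equation}
where $\bK^{(m)}$ is the compression to $H^2$ of the operator with the kernel
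$$
\frac1{x/y-1}\sum_{\substack{k+l=m\\k,l\ge1}}\frac{\Delta_+^k\,\Delta_-^l}{k!\,l!}\,.
$$
We define $\bK^{(m)}$ by the same formula for general $V$.

Suppose that $\ka_{m_0}\ge1$ and $k+l=m\ge m_0$. Choose $1\le k_0\le k$ and $1\le l_0\le l$ with $k_0+l_0=m_0$, so that
$k_0/p+l_0/q\ge1$. In Lemma \ref{L4}, estimate these $m_0$ factors by H\"older's inequality and the first bound of
Lemma \ref{L3}, and the remaining factors by the second bound. This gives
\begin{equation}\label{bound}
\|\bK^{(m)}\|_{\fS_1}\le\frac{C^m\,m^{m_0+\delta m}}{m!}\,\|V\|^m\,,\qquad m\ge m_0\,.
\end{equation}
In the same way, $\|\bK^{(m)}\|_{\fS_2}\le C_m\|V\|^m$ if $\ka_m\ge1/2$. These bounds come from multilinear ones, so
$\bK^{(m)}$ is continuous in $V$ in the respective norms. As $\delta<1$, the sum $\sum_{m\ge m_0}\bK^{(m)}$ is continuous in the trace norm.

In all three parts of Theorem \ref{T2} we have $\ka_4\ge1$, and so $\ka_2\ge\ka_4/2\ge1/2$. Thus $\bK^{(2)}$ and $\bK^{(3)}$ are Hilbert--Schmidt,
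$Y=\sum_{m\ge4}\bK^{(m)}$ is trace class, and \eqref{exp} holds by continuity.

Next we compute the diagonal sums of the first two terms:
\begin{equation}\label{diag}
\sum_{i<N}\bK^{(2)}(i,i)=\sigma_N\,,\qquad\sum_{i<N}\bK^{(3)}(i,i)=\Phi_N\,.
\end{equation}
The first follows from $\bK^{(2)}(i,j)=\sum_{l\ge1}v^+_{i+l}v^-_{j+l}$. For the second, put $x=ye^{\ii t}$. The functions
$\Delta_\pm^3$ have mean zero in $y$, and $\Delta_++\Delta_-=V^*(x)-V^*(y)$. So the sum equals
$$
\frac16\int_{-\pi}^\pi\frac{S(t)}{e^{\ii t}-1}\cdot\frac{1-e^{-\ii Nt}}{1-e^{-\ii t}}\,\frac{dt}{2\pi}
=-\frac1{48\pi}\int_{-\pi}^\pi\frac{1-e^{-\ii Nt}}{\sin^2(t/2)}\,S(t)\,dt\,.
$$
The integral converges absolutely, because the kernel defining $\bK^{(3)}$ is square integrable. Since $S$ is odd, it equals $\Phi_N$.

For a trigonometric polynomial $V$, the case $n=0$ of \eqref{BO} applied to $sV$ says that the logarithm of $\det(1-\sum_m s^m\bK^{(m)})$ is
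$-s^2\sum kv_k^+v_k^-$. Comparing the coefficients of $s^2$ and $s^3$, we find
\begin{equation}\label{traces}
\tr\bK^{(2)}=\sum_{k\ge1}k\,v_k^+v_k^-\,,\qquad\tr\bK^{(3)}=0\,.
\end{equation}

We shall also need a classical result of von Koch.

\begin{Lemma}\label{L5}
If $X$ is Hilbert--Schmidt and $\sum_i|X(i,i)|<\infty$, then the sum of the absolute values of all finite principal
minors of $X$ is finite.
\end{Lemma}

\begin{proof}
Multiplying finitely many rows and columns by a small positive number changes the principal minors by factors
bounded away from zero. So we may assume that $\|X\|_{\fS_2}<1$. Let $A(i,j)=|X(i,j)|$. Expanding the minors and decomposing permutations into
cycles, we bound their sum by $\exp\big(\sum_iA(i,i)+\sum_{m\ge2}\frac1m\tr A^m\big)<\infty$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}.}
(a) By \eqref{bound} with $m_0=2$, both $\bK$ and $\bK^{(2)}$ are trace class and continuous in $V$. The equality
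$D_n=\exp(\tr\bK^{(2)})\det(1-\bK_n)$ holds for trigonometric polynomials by \eqref{traces}, and hence for all $V$. Applying
\eqref{traces} to the Fourier partial sums of $V$, we see that the series in \eqref{Z} converges to $\tr\bK^{(2)}$.

(c) The regularized determinant $\det_2(1-X)$ is continuous on $\fS_2$ and equals $\det(1-X)\,e^{\tr X}$ on $\fS_1$, see \cite{S2}.
For trigonometric polynomials, \eqref{diag} and \eqref{traces} give
$\tr\bK_n=\sum kv_k^+v_k^--\sigma_n-\Phi_n+\tr Y_n$. So \eqref{BO} takes the form
\begin{equation}\label{master}
D_n(\vph)=e^{\sigma_n+\Phi_n-\tr Y_n}\,{\det}_2(1-\bK_n)\,.
\end{equation}
Every term here is continuous in $V$, so \eqref{master} holds whenever $\ka_4\ge1$. Letting $n\to\infty$ gives the asymptotics of $D_n$.
Let $\bK_{n,N}$ and $Y_{n,N}$ be the restrictions to $\{n,\dots,N-1\}$. By \eqref{diag},
$$
e^{\sigma_N+\Phi_N}\det(1-\bK_{n,N})=e^{\sigma_n+\Phi_n-\tr Y_{n,N}}\,{\det}_2(1-\bK_{n,N})\,.
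$$
As $N\to\infty$ this tends to the right-hand side of \eqref{master}, which proves \eqref{ren}.

Suppose now that the series in \eqref{Z} converges. Then $\sigma_N$ tends to its sum, by summation by parts, since the weights
$\min(1,N/k)$ decrease in $k$ and tend to $1$ as $N\to\infty$. Suppose also that \eqref{fred} converges for some $n$. Then
$\sum|\bK(i,i)|<\infty$, so by Lemma \ref{L5} it converges for all $n$, and $\det(1-\bK_{n,N})\to\det(1-\bK_n)$. Moreover,
$$
\Phi_N=\sum_{i<N}\bK(i,i)-\sigma_N-\sum_{i<N}Y(i,i)
$$
converges. So \eqref{ren} becomes \eqref{anom}. The case $n=0$ of \eqref{anom} shows that $e^\Phi=1$ is necessary for \eqref{BO}, and it is clearly sufficient.

Finally, $\Phi$ is the limit as $r\to1$ of
$$
(1-r)\sum_{N\ge0}r^N\Phi_N=\frac1{48\pi\ii}\,\frac r{1+r}\int_{-\pi}^\pi\frac{1-r^2}{|1-re^{\ii t}|^2}\;2\cot(t/2)\,S(t)\,dt\,.
$$
If $S'(0)$ exists, then $2\cot(t/2)S(t)\to4S'(0)$ as $t\to0$, and this Poisson integral tends to $S'(0)/(12\,\ii)$.

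(b) By \eqref{bound} with $m_0=3$, the operator $\bK^{(3)}$ is trace class and continuous in $V$. So its trace is zero by \eqref{traces}.
Hence $\Phi_N\to0$, and (c) applies. \hfill$\square$
\medskip

\noindent\emph{Proof of Theorem \ref{T3}.}
The H\"older estimates for these lacunary series are classical. Since $3\alpha+\beta>1$ and $\alpha+3\beta>1$, we can choose
$p>1/\alpha$ and $q>1/\beta$ with $\ka_4\ge1$. So Theorem \ref{T2}(c) applies.

The frequencies of $V^+$ are odd and those of $V^-$ are even. Hence $v_k^+v_k^-=0$ for all $k$, so $Z=1$ and $\bK^{(2)}(i,i)=0$.
To compute $S$, we need the triples of frequencies with sum zero. The relation $n_j=2n_k+2n_l$ is impossible by parity.
The relation $n_j+n_k=2n_l$ means $2^j+2^k=2^{l+1}$, that is, $j=k=l$. Using $2\alpha+\beta=1$, we get
\begin{align*}
S(t)&=3\theta^3\sum_{j\ge1}2^{-j}\,(e^{\ii n_jt}-1)^2\,(e^{-2\ii n_jt}-1)\\
&=6\ii\,\theta^3\sum_{j\ge1}2^{-j}\,(2\sin n_jt-\sin2n_jt)\,.
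\end{align*}
Fej\'er's integral gives $\frac1{2\pi}\int_{-\pi}^\pi\sin Nt\,\sin kt\,\sin^{-2}(t/2)\,dt=2\min(k,N)$. We may integrate term by term, because the sum of the
absolute values of the terms is $O(|t|\log(1/|t|))$ near $0$. Thus
$$
\Phi_N=\frac{\theta^3}2\sum_{j\ge1}2^{-j}\big(2\min(n_j,N)-\min(2n_j,N)\big)\,.
$$
Let $N\ge1$. If $2n_j$ is replaced here by $n_{j+1}=2n_j+1$, the sum telescopes to $1$. The replacement lowers the $j$th term by $2^{-j}$ if $n_{j+1}\le N$ and
leaves it unchanged otherwise. Therefore
$$
\Phi_N=\theta^3\big(1-2^{-\lfloor\log_2(N+1)\rfloor}\big)\,.
$$
It follows that $\Phi=\theta^3$ and that $\bK^{(3)}(i,i)=\Phi_{i+1}-\Phi_i$ is absolutely summable. So is $Y(i,i)$. By Lemma \ref{L5} the series \eqref{fred}
converges, and \eqref{anom} gives the stated formula. The limit of $D_n$ follows, since $\det(1-\bK_n)\to1$.

To find the Schatten class, note that $\bK=T(d)\,H_1H_2\,T(a)$, where $H_1=((1/a)_{i+j+1})$ and $H_2=((1/d)_{-i-j-1})$.
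The functions $1/a\in C^\alpha$ and $1/d\in C^\beta$ are uniformly approximated by trigonometric polynomials of degree $k$ to within
$O(k^{-\alpha})$ and $O(k^{-\beta})$, and such polynomials have Hankel matrices of rank at most $k$. So the $k$th singular value of $\bK$ is
$O(k^{-\alpha-\beta})=O(k^{\alpha-1})$. \hfill$\square$

\section{Examples}

\begin{Example}\label{ex1}\rm
Suppose that $V^+$ and $V^-$ are $C^\infty$ outside two disjoint closed sets, that $a,d\in L^1$, and that $1/a,1/d\in L^2$.
We claim that Theorem \ref{T1}(a) applies, however rough $V^\pm$ may be on these sets.

Take smooth functions $\chi_\pm$ with disjoint supports, equal to $1$ near the respective sets. Then $\chi_+b$ and $\chi_-c$ are in $L^2$.
The function $(1-\chi_+)b$ is $d$ times a smooth function, so its Fourier coefficients of positive index decay rapidly. The same holds for the
coefficients of negative index of $(1-\chi_-)c$. Accordingly, \eqref{K} splits into four sums. Three of them are absolutely convergent series of rank one operators.
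The fourth is the compression of the operator with the kernel
$(\chi_+b)(x)\,(\chi_-c)(y)/(x/y-1)$. It is trace class, because on the support of the numerator $1/(x/y-1)$ agrees with a smooth function of $x/y$.

For instance, we obtain
$$
D_n\big((1+\xi\z)^z(1+\xi\z^{-1})^{z'}\big)=(1-\xi^2)^{-zz'}\det(1-\bK_n)
$$
for $|\xi|=1$, $\xi^2\ne1$, and $-1<\Re z,\Re z'<1/2$. This extends Example 3 of \cite{BO}, where $|\xi|<1$, to symbols with two
Fisher--Hartwig singularities.

Such examples also show why Theorem \ref{T1} needs a summation method. Let $\chi_1,\chi_2\ge0$ be nonzero smooth functions with disjoint supports.
Let $V^+$ be the positive frequency part of $\chi_1\sum_j2^{-j/4}\z^{2^j}$, and let $V^-$ be the negative frequency part of $\chi_2\sum_j2^{-j/4}\z^{-2^j}$.
Then the claim above applies, while $k\,v_k^+v_k^-$ is of order $k^{1/2}$ for $k=2^j$.
\end{Example}

\begin{Example}\label{ex2}\rm
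Let $\vph(\z)=(1-\z)(1-\z^{-1})$. Then $b=-1/\z$ and $c=-\z$, so $V$ is admissible and $\bK=0$. However, $D_n(\vph)=n+1$, and \eqref{BO} is false for
any value of the constant. Here $e^{-V^\pm}=(1-\z^{\pm1})^{-1}\notin L^2$.
\end{Example}

\begin{Example}\label{ex3}\rm
Take the series \eqref{lac} with $\theta=1$, but now with $\alpha=\beta=2/5$. Then $V\in B_3$, so $\bK-\bK^{(2)}$ is trace class. Also $\bK^{(2)}(i,i)=0$ and $Z=1$.
By Lemma \ref{L5} and Theorem \ref{T2}(b),
$$
D_n(\vph)=\det(1-\bK_n)\,,\qquad n\ge0\,.
$$
Yet $\bK$ is not trace class. Indeed, the entries of $\bK^{(2)}$ are nonnegative, and
$$
\sum_{i\ge0}\bK^{(2)}(i,i+n_j)\ge n_j\,v^+_{n_j}v^-_{2n_j}=n_j\,2^{-4j/5}\to\infty\,,
$$
whereas the sum of a matrix along any diagonal is bounded by its trace norm. So the trace class property is not necessary for \eqref{BO}.
\end{Example}

\end{document}
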